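\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\J}{\mathcal J}
\newcommand{\RR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The zeta function of a polynomial]
{A short proof of the meromorphic continuation of the zeta function of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Teplyaev's theorem on the meromorphic
continuation of the zeta function of a polynomial with a real Julia set.
The zeta function is written as a telescoping series whose terms are sums
of one smooth function over the iterated preimages of a point. These sums
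are evaluated, up to a rapidly decreasing error, by Newton's identities.
One computation covers both connected and disconnected Julia sets, and
shows that the remainder in Teplyaev's formula is entire. The Riemann zeta
function and the spectral zeta function of the Sierpi\'nski gasket serve
as examples.
{\tableofcontents}
\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of A.~Teplyaev's
article \cite{T}, which continues the zeta function of a polynomial beyond
its half plane of convergence. The spectral zeta functions of the
Sierpi\'nski gasket and of similar fractals are built from functions of
this kind.

Let $R$ be a polynomial of degree $N\geqslant2$ with $R(0)=0$ and
$c=R'(0)>1$, whose Julia set $\J$ is contained in $[0,\infty)$. For $z_0$
in an interval $I_0$ described in Section~\ref{s2}, its zeta function is
\begin{equation}\label{e-def}
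\zeta_{R,z_0}(s)=\lim_{n\to\infty}\sum_{\substack{R^n(z)=z_0\\ z\ne0}}
(c^nz)^{-s/2},
\qquad \re s>d_R=\frac{2\log N}{\log c},
\end{equation}
where $R^n$ is the $n$th iterate and roots are counted with multiplicity.
Teplyaev's theorem \cite[Theorem~2]{T} states that
\begin{equation}\label{e-main}
\zeta_{R,z_0}(s)=\frac{\xi_R(s)}{1-Nc^{-s/2}}+\psi_{R,z_0}(s),
\end{equation}
where $\xi_R$ is an explicit entire function independent of $z_0$, and
$\psi_{R,z_0}$ is analytic for $\re s>0$. The poles lie in
$d_R+\frac{4\pi i}{\log c}\mathbb Z$, and $d_R$ is one of them. When $\J$
is totally disconnected, the theorem adds that $\psi_{R,z_0}$ is analytic
for $\re s>-\varepsilon$ with some $\varepsilon>0$, and that
$\varepsilon=-2\log r/\log c$ is admissible if
$r=\max_{\J}|R'|^{-1}<1$.

Our main result (Theorem~\ref{t-main}) is that \eqref{e-main} holds with
the same $\xi_R$ and with $\psi_{R,z_0}$ \emph{entire}, which contains all
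of these assertions. The proof has two steps. First, a smooth cutoff turns
\eqref{e-def} into a telescoping series, whose $m$th term is $c^{-ms/2}$
times the sum of a smooth function $g_s$ over the roots of $R^m-z_0$.
Second, the power sums of these roots of orders less than $N^m$ do not
depend on $z_0$, because $z_0$ enters only the constant coefficient.
Approximating $g_s$ by polynomials, we find that its sum over the roots is
$N^m$ times a number independent of $m$, up to an error smaller than any
power of $N^{-m}$. The main terms form a geometric series, and the errors
add up to an entire function.

We know of two earlier proofs of the continuation. The one in \cite{T}
codes the preimages by words and compares sums with integrals on each
cylinder set. To cross the imaginary axis it separates the disconnected
case and invokes Brolin's estimate \cite{Br} for the Lebesgue measure of
the iterated preimages of an interval (see also Remark~\ref{r-length}).
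Derfel, Grabner and Vogl \cite{DGV}, who note that similar ideas appear in
\cite{G}, obtained the continuation to the whole plane by another route.
They use the asymptotics of the Poincar\'e function in sectors, its
Hadamard product, and a Mellin transform, and treat $z_0=0$ separately.
The fact that $\psi_{R,z_0}$ is entire can be deduced by combining
\cite{T} with \cite{DGV}, so the contribution of this paper is the proof.
It needs none of the tools just listed and has no cases. Apart from the
compactness and invariance of $\J$, we quote from complex dynamics only
Koenigs' theorem and the existence of the nonatomic balanced measure, both
of which already enter the definition of $\xi_R$.

The formula for $\xi_R$, and the idea of subtracting an average over the
balanced measure, are Teplyaev's. The use of Newton's identities to find
the moments of this measure is well known in the theory of orthogonal
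polynomials on Julia sets; see Barnsley, Geronimo and Harrington
\cite{BGH}, and Alpan and Goncharov \cite[Section~4]{AG}. Smooth cutoffs,
and error bounds for a quadrature rule in terms of its degree of
exactness, are standard devices. We have not seen them combined for the
present purpose. We do not address the special values computed in
\cite{DGV}, or the extension to rational maps suggested in \cite{T}.

Section~\ref{s2} defines the objects that occur in the theorem,
Section~\ref{s3} contains the proof, and Section~\ref{s4} gives two
examples.

\section{Polynomials with a real Julia set}\label{s2}

This section is expository. Its content is classical, and we include the
short proofs for completeness.

The Julia set is compact and completely invariant, and it contains the
repelling fixed point $0$. Let $I=[0,a]$ be its convex hull. All zeros of
$R$ lie in $\J$, so
\begin{equation}\label{e-prod}
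R(z)=cz\prod_{j=2}^N(1-z/x_j),\qquad 0<x_j\leqslant a .
\end{equation}
By Rolle's theorem the critical points are real, and the smallest one,
$\gamma$, satisfies $0<\gamma<\min x_j$. Put $v=R(\gamma)$, and let
$\varphi:[0,v]\to[0,\gamma]$ be the inverse of the increasing function
$R|_{[0,\gamma]}$. We define
$$
I_0=\{w\in\mathbb R: R^{-1}\{w\}\subset I\},\qquad
\J_+=\J\cap[\gamma,a].
$$
In \cite{T} the point $z_0$ is a value taken by $R$ on each of its $N$
intervals of monotonicity in $I$. Every such point belongs to our $I_0$.

\begin{lemma}\label{l-I0}
We have $I_0=[0,b]$ with $a\leqslant b\leqslant v$, and
$\varphi(w)\leqslant(\gamma/a)\,w$ on $[0,v]$.
\end{lemma}

\begin{proof}
The set $I_0$ is compact, and it contains $0$ and $a$ by the invariance of
$\J$. Its convexity follows from the Gauss--Lucas argument. Given
$z\in\mathbb C\setminus I$, take an open half plane $H\supset z-I$ with
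$0\in\partial H$. For $w\in I_0$ the number
$R'(z)/(R(z)-w)=\sum_{R(y)=w}(z-y)^{-1}$ lies in the complex conjugate of
$H$, so $(R(z)-w)/R'(z)\in H$. The last expression is affine in $w$.
Hence $R(z)\neq w$ for all $w$ in the convex hull of $I_0$, and so $I_0$
is convex.

By \eqref{e-prod} each $w<0$ has a negative preimage, so $I_0=[0,b]$.
There are real numbers arbitrarily close to the critical value $v>0$ that
have nonreal preimages, so $b\leqslant v$. Finally, $R(z)/z$ decreases on
$(0,\gamma]$ by \eqref{e-prod}, and is therefore at least
$v/\gamma\geqslant a/\gamma$ there.
\end{proof}

\begin{theorem*}[Koenigs; see {\cite[Theorem~8.2 and its proof]{M}}]
If $\varphi$ is holomorphic near $0$, $\varphi(0)=0$, and
$\varphi'(0)=1/c$ with $c>1$, then the rescaled iterates $c^n\varphi^n$
converge uniformly near $0$ to a holomorphic function of the form
$z+O(z^2)$.
\end{theorem*}

By Lemma~\ref{l-I0} some iterate of $\varphi$ maps $[0,v]$ into this
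neighborhood of $0$. Thus $\RR=\lim c^n\varphi^n$ exists and is continuous
on $[0,v]$, is positive and smooth on $(0,v)$, and satisfies $\RR(v)>0$ and
\begin{equation}\label{e-K}
c\,\RR\circ\varphi=\RR,\qquad \lim_{z\to0}\RR(z)/z=1 .
\end{equation}

\begin{definition}
For a function $h$ on $I_0$ and $w\in I_0$ we put
$$
Th(w)=\sum_{R(z)=w}h(z),\qquad\text{so that}\qquad
T^nh(w)=\sum_{R^n(z)=w}h(z).
$$
Roots are counted with multiplicity, and they lie in $I\subset I_0$.
\end{definition}

The operator $T$ is positive, and $|T^nh|\leqslant N^n\sup|h|$. The only
possible preimage of $w$ in $[0,\gamma)$ is $\varphi(w)$, and if it lies
there it is simple. Hence
\begin{equation}\label{e-T}
Th=h\circ\varphi\quad\text{whenever $h=0$ on $[\gamma,b]$.}
\end{equation}

\begin{theorem*}[\cite{Br}; see also \cite{BGH}]
There is a unique probability measure $\kappa$ on $\J$, called the
balanced measure, such that
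\begin{equation}\label{e-bal}
\int Th\,d\kappa=N\int h\,d\kappa
\end{equation}
for all bounded Borel functions $h$. It has no atoms.
\end{theorem*}

Applying \eqref{e-T} and \eqref{e-bal} to $h\mathbf 1_{[0,\gamma)}$, and
using $\kappa\{v\}=0$, we get
\begin{equation}\label{e-bal1}
\int h\circ\varphi\,d\kappa=N\int_{[0,\gamma)}h\,d\kappa .
\end{equation}
The case $h=1$ shows that $\kappa(\J_+)=1-1/N>0$.

\section{Continuation of the zeta function}\label{s3}

Throughout this section $z_0\in I_0$ is fixed, and $0^{-s/2}$ is
understood to be $0$. Choose a $C^\infty$ function
$\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and has its support in
$[0,\gamma)$. On $I_0$ we define
$$
f_s=\chi\,\RR^{-s/2},\qquad g_s=(\chi\circ\varphi-\chi)\,\RR^{-s/2}.
$$
The factor $\chi\circ\varphi-\chi$ vanishes near both ends of $[0,v]$.
Therefore $g_s$ is smooth on $I_0$ and entire in $s$, and each norm
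$\|g_s\|_{C^k(I_0)}$ is bounded when $s$ is bounded.

\begin{theorem}\label{t-series}
For $\re s>d_R$ the limit \eqref{e-def} exists, and
\begin{equation}\label{e-series}
\zeta_{R,z_0}(s)=f_s(z_0)+\sum_{m=0}^\infty c^{-ms/2}\,T^mg_s(z_0).
\end{equation}
\end{theorem}

\begin{proof}
Let $\sigma=\re s$, so that $Nc^{-\sigma/2}<1$. By \eqref{e-T} and
\eqref{e-K} we have $c^{-s/2}Tf_s-f_s=g_s$. Telescoping gives
$$
c^{-ns/2}\,T^nf_s=f_s+\sum_{m=0}^{n-1}c^{-ms/2}\,T^mg_s .
$$
Since $g_s$ is bounded, the value at $z_0$ converges to the right side of
\eqref{e-series}.

The sum in \eqref{e-def} is $c^{-ns/2}T^np_s(z_0)$ with $p_s(z)=z^{-s/2}$,
so it remains to replace $f_s$ by $p_s$. We have $p_s/f_s\to1$ at $0$, and
both functions are bounded away from a neighborhood of $0$. Thus for every
$\delta>0$ there is $C_\delta$ such that
$|p_s-f_s|\leqslant\delta f_\sigma+C_\delta$ on $I_0$. Then
$$
\big|c^{-ns/2}\,T^n(p_s-f_s)(z_0)\big|
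\leqslant\delta\,c^{-n\sigma/2}\,T^nf_\sigma(z_0)
+C_\delta\,(Nc^{-\sigma/2})^n .
$$
The coefficient of $\delta$ converges, by the first paragraph with $\sigma$
in place of $s$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{theorem}\label{t-main}
For $\re s>d_R$ we have
$$
\zeta_{R,z_0}(s)=\frac{\xi_R(s)}{1-Nc^{-s/2}}+\psi_{R,z_0}(s),
\qquad
\xi_R(s)=\int_{\J_+}\RR^{-s/2}\,d\kappa,
$$
where both $\xi_R$ and $\psi_{R,z_0}$ are entire. Consequently
$\zeta_{R,z_0}$ extends meromorphically to $\mathbb C$. Its poles are
simple and belong to
$$
\left\{d_R+\tfrac{4\pi in}{\log c}:n\in\mathbb Z\right\},
$$
and $d_R$ is a pole.
\end{theorem}

The proof consists in replacing $T^mg_s(z_0)$ in \eqref{e-series} by
$N^m\int g_s\,d\kappa$. We write
$$
E_m(g)=T^mg(z_0)-N^m\int g\,d\kappa
$$
for the error, which is estimated by the following lemma.

\begin{lemma}\label{l-key}
For each integer $k\geqslant0$ there is a constant $C_k$ such that
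$$
|E_m(g)|\leqslant C_k\,N^{-km}\,\|g\|_{C^{k+2}(I_0)}
$$
for all $m\geqslant0$ and all $g\in C^\infty(I_0)$.
\end{lemma}

\begin{proof}
Let $M=N^m$. The polynomial $R^m(z)-w$ has degree $M$, and only its
constant coefficient depends on $w$. By Newton's identities, the power
sums of its roots of orders less than $M$ do not involve that coefficient.
So if $p$ is a polynomial of degree less than $M$, then $T^mp$ is
constant. By \eqref{e-bal} this constant is
$\int T^mp\,d\kappa=M\int p\,d\kappa$, that is, $E_m(p)=0$.

Now substitute $z=\frac b2(1+\cos\theta)$ and expand the resulting smooth
even periodic function as $g=\sum_{j\geqslant0}a_j\cos j\theta$.
Integration by parts gives
$|a_j|\leqslant C_k'\,j^{-k-2}\|g\|_{C^{k+2}(I_0)}$ for $j\geqslant1$.
Since $\cos j\theta$ is a polynomial of degree $j$ in $z$, the terms with
$j<M$ contribute nothing to $E_m(g)$. Using
$|E_m(h)|\leqslant2M\sup|h|$ for the remaining part, we obtain
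$$
|E_m(g)|\leqslant2M\sum_{j\geqslant M}|a_j|
\leqslant4C_k'\,M^{-k}\,\|g\|_{C^{k+2}(I_0)}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Summing a geometric series in \eqref{e-series} gives
\begin{equation}\label{e-split}
\zeta_{R,z_0}(s)=\frac{\int g_s\,d\kappa}{1-Nc^{-s/2}}
+f_s(z_0)+\sum_{m=0}^\infty c^{-ms/2}E_m(g_s).
\end{equation}
The terms of the last series are entire. On a disc $|s|\leqslant\rho$ it
converges uniformly, by Lemma~\ref{l-key} with $k$ chosen so that
$N^k>c^{\rho/2}$. Its sum is therefore entire.

To evaluate the numerator, put $u_s=(1-\chi)\RR^{-s/2}$. This function
vanishes near $0$ and equals $\RR^{-s/2}$ on $\J_+$. By \eqref{e-K} we
have $g_s=u_s-c^{-s/2}u_s\circ\varphi$, so \eqref{e-bal1} yields
$$
\int g_s\,d\kappa=\xi_R(s)+(1-Nc^{-s/2})\int_{[0,\gamma)}u_s\,d\kappa .
$$
Both terms on the right are entire, because $\log\RR$ is bounded on the
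support of $1-\chi$ in $I_0$. Thus \eqref{e-split} is the required formula,
with the entire remainder
$$
\psi_{R,z_0}(s)=f_s(z_0)+\int_{[0,\gamma)}u_s\,d\kappa
+\sum_{m=0}^\infty c^{-ms/2}E_m(g_s).
$$
The zeros of $1-Nc^{-s/2}$ are simple and are exactly the points
$d_R+4\pi in/\log c$. Finally, $\xi_R(d_R)>0$ because $\kappa(\J_+)>0$, so
$d_R$ is a pole.
\end{proof}

\begin{remark}\label{r-dir}
The Dirichlet series of \cite[Theorem~1]{T} is obtained at the same time.
Since $\RR^{-s/2}-f_s=u_s$ is bounded, the proof of
Theorem~\ref{t-series} shows that
$\zeta_{R,z_0}(s)=\lim_n\sum_{\lambda\in\Lambda_n}\lambda^{-s/2}$, where
$\Lambda_n$ is the multiset of numbers $c^n\RR(z)$ with $R^n(z)=z_0$ and
$z\neq0$. By \eqref{e-K} these multisets increase with $n$. Hence
$\zeta_{R,z_0}(s)=\sum\lambda^{-s/2}$ over their union, for $\re s>d_R$.
\end{remark}

\begin{remark}\label{r-length}
In the arXiv version of \cite{T} the explicit value of $\varepsilon$ is
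derived from a bound $O(r^n)$ for the Lebesgue measure of $R^{-n}(I)$,
with $r=\max_{\J}|R'|^{-1}$. That bound can fail. For $R(z)=6z(1-z)$ we
have $|R'|\leqslant6$ on $I=[0,1]$, so the $2^n$ components of $R^{-n}(I)$
have total length at least $3^{-n}$. On the other hand $(R')^2=36-24R$, so
$r=12^{-1/2}<\frac13$. The assertion about $\varepsilon$ is nevertheless
true, since $\psi_{R,z_0}$ is entire.
\end{remark}

\section{The Riemann zeta function and the Sierpi\'nski gasket}\label{s4}

We apply Theorem~\ref{t-main} to two examples from \cite{T}. The Julia set
is an interval in the first and a Cantor set in the second.

\begin{example}[the Riemann zeta function]
Let $R(z)=2z(2-z)$, so that $N=2$ and $c=4$. In the variable
$\theta\in[0,\pi]$ given by $z=1-\cos\theta$ we have
$R(z)=1-\cos2\theta$, $\RR(z)=\theta^2/2$ and $d\kappa=d\theta/\pi$, and
$\J_+$ corresponds to $[\pi/2,\pi]$. For $z_0=0$ the numbers in
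Remark~\ref{r-dir} are $2\pi^2j^2$, $j\geqslant1$, each taken twice. Hence
$$
\zeta_{R,0}(s)=2(\sqrt2\,\pi)^{-s}\zeta(s),\qquad
\xi_R(s)=2^{s/2}\pi^{-s}\,\frac{2^{s-1}-1}{s-1}.
$$
Here Theorem~\ref{t-main} says that $\zeta(s)-4^{s-1}/(s-1)$ is entire.
In particular, the nonreal points of the progression need not be poles.
\end{example}

\begin{example}[the Sierpi\'nski gasket]
Let $R(z)=z(5-4z)$ and $x=5^{-s/2}$. Over a common denominator, the
formula of \cite[Section~6]{T} for the spectral zeta function of the
Laplacian $\Delta$ on the gasket reads
$$
\zeta_\Delta(s)=
\frac{x(2-5x)\,\zeta_{R,3/4}(s)+x^2\,\zeta_{R,5/4}(s)}{(1-3x)(1-x)} .
$$
By Theorem~\ref{t-main} both zeta functions on the right have the same
singular part $\xi_R(s)/(1-2x)$. Since $x(2-5x)+x^2=2x(1-2x)$, we get
$$
\zeta_\Delta(s)=
\frac{2x\,\xi_R(s)+x(2-5x)\,\psi_{R,3/4}(s)+x^2\,\psi_{R,5/4}(s)}
{(1-3x)(1-x)},
$$
with an entire numerator. This single formula shows the cancellation of
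the poles on the line $\re s=d_R$ observed in \cite{T}, and the
continuation to the whole plane proved in \cite{DGV}. The poles of
$\zeta_\Delta$ are among the points $4\pi in/\log5$ and
$(\log9+4\pi in)/\log5$, $n\in\mathbb Z$.
\end{example}

\end{document}
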